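\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{convention}{Convention}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fixa}{Fix}
\DeclareMathOperator{\LO}{LO}
\DeclareMathOperator{\sgn}{sgn}

\renewcommand{\phi}{\varphi}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title[Flows of homeomorphism groups of scattered spaces]{A direct approach to the dynamics\\ of homeomorphism groups\\ of scattered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

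\begin{abstract}
	We give a short proof of a theorem of Gheysens: the homeomorphism group of a fully transitive scattered space (for instance, a locally compact or metrisable one) is amenable and Roelcke-precompact, and its universal minimal flow is a product of spaces of linear orders. The map from that product to an arbitrary flow is written down as a limit along a filter, with no appeal to Ramsey's theorem, extreme amenability or completions. We also recover, and slightly correct, the classification of closed normal subgroups.
\end{abstract}

\maketitle

\tableofcontents

In a \emph{scattered} space, every nonempty subspace has an isolated point. Let $X$ be such a space and split it into \emph{similarity classes} $X_i$, each made of the points around which $X$ looks the same. Gheysens calls $X$ \emph{fully transitive} if every finite partial injection that respects these classes extends to a homeomorphism. The main result of \cite{Gheysens_scatt} (Theorems~14, 15 and~20 and Corollary~23 therein) reads as follows. \emph{If a scattered space $X$ is fully transitive, then $\Homeo(X)$ is amenable and Roelcke-precompact, and its universal minimal flow is the product $L = \prod_i \LO(X_i)$ of the spaces of linear orders on the classes. This applies whenever $X$ is zero-dimensional, in particular when it is locally compact or metrisable.}

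The hard part is the universality of $L$. In \cite{Gheysens_scatt}, it comes at the end of a chain of results. Each infinite class carries an $\omega$-homogeneous order. The automorphism group of that order is extremely amenable, as Pestov deduced from Ramsey's theorem \cite{Pestov_1998}. The completed quotient of $\Sym(X_i)$ by that group is $\LO(X_i)$. These facts pass to infinite products. Finally, flows extend from a dense subgroup to the ambient group.

We use none of these results. Given a point $z$ in any flow $K$ of $G = \Homeo(X)$, we build an equivariant map $L \rightarrow K$ directly:
\begin{enumerate}
	\item We choose a nonprincipal ultrafilter on each infinite class. It gives a meaning to ``for almost every $y$''.
	\item Such quantifiers need not commute, so to speak of almost every tuple $(g^{-1}x_1, \dots, g^{-1}x_n)$ we must decide in which order to take the $x_j$. A point $\ell \in L$ is exactly such a decision. It therefore defines a filter on $G$ (Lemma~\ref{lem:large}).
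	\item We send $\ell$ to the limit of $gz$ along this filter. A single application of the continuity of the action shows that the limit exists and is continuous in $\ell$ (Theorem~\ref{th:umf}).
\end{enumerate}
Amenability follows by integrating the same map.

Section~\ref{sec:backgrounds} fixes the vocabulary. Section~\ref{sec:ft} carries out the above steps for any fully transitive permutation group, then treats Roelcke-precompactness and closed normal subgroups. Section~\ref{sec:examples} checks full transitivity for the announced spaces. No statement of \cite{Gheysens_scatt} is used in the proofs. We do not revisit the counterexamples of that paper, nor its application to ordinal spaces.

\begin{remark}
	For a discrete space $X$, the computation of the universal minimal flow is due to Glasner and Weiss \cite{GW_2002} in the countable case and to Pestov \cite[\S~3]{Pestov_2002} in general. Pestov's route, through an extremely amenable subgroup, is also the one taken in the recent notes \cite{Melleray_2026}. The flow of $\Homeo(\omega_1)$, and those of the groups of other scattered spaces, were found independently of Gheysens by Basso and Zucker \cite[\S~9]{BZ_2020}.

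	The works closest in method to ours are those of Barto\v{s}ov\'a \cite{Bartosova_2013} and Zucker \cite{Zucker_2014} (see also \cite{BaZ_2018}, and \cite{KP_2019, Hrushovski_2019} for model-theoretic versions). They describe the greatest ambit by ultrafilters, then identify its minimal subflows by means of a Ramsey theorem. In their language, our filters spell out one minimal subflow. The iteration of an ultrafilter is itself an old device: it underlies a classical proof of Ramsey's theorem (see \cite[Chap.~1]{Todorcevic_2010}) and the Morley sequences of model theory. Our point is that it can be applied to the flow itself, after which no homogeneous set needs to be extracted and no transfer principle is required. The remaining arguments are elementary and mostly known; they are credited where they occur.
\end{remark}

\begin{convention}
	Compact and locally compact spaces are Hausdorff. For a group $G$ of permutations of $X$, we denote by $\Fixa(F)$ the subgroup fixing each point of $F \subseteq X$. We give $G$ the group topology in which the $\Fixa(F)$, for $F$ finite, form a basis of identity neighbourhoods.
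\end{convention}

\section{Backgrounds}\label{sec:backgrounds}

\subsection{On scattered spaces}

Two points $x, y$ of a topological space $X$ are \emph{similar} if some homeomorphism from a neighbourhood of $x$ onto a neighbourhood of $y$ sends $x$ to $y$. This is an equivalence relation, and $\Homeo(X)$ preserves each of its classes.

When $X$ is scattered, our convention gives $\Homeo(X)$ the topology of pointwise convergence on the \emph{space} $X$, which is the one used in \cite{Gheysens_scatt}. This was observed in \cite[\S~1]{Gheysens_omega}. Indeed, each orbit of $\Homeo(X)$ has an isolated point and so, being homogeneous, is a discrete subspace.

\subsection{On flows and topological groups}

A \emph{flow} of a topological group $G$ is a nonempty compact space with a jointly continuous action of $G$. It is \emph{minimal} if all its orbits are dense. A minimal flow is \emph{universal} if it has a continuous equivariant map onto every minimal flow; this property determines it up to isomorphism \cite{Ellis_1960}.

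The group $G$ is \emph{amenable} if it fixes a point in every affine flow, that is, in every flow which is a convex subset of a Hausdorff locally convex space and on which $G$ acts by affine maps. It is \emph{Roelcke-precompact} if, for every identity neighbourhood $U$, it is covered by finitely many sets of the form $UgU$.

\subsection{On ultrafilters}

Given an ultrafilter $\U$ on a set $Y$, we write $(\U y)\, P(y)$ for the statement $\{y \in Y \mid P(y)\} \in \U$. The following rules restate the definition of an ultrafilter.
\begin{enumerate}
	\item The quantifier $(\U y)$ is monotone: if $P(y)$ implies $Q(y)$ for all $y$, then $(\U y)\, P(y)$ implies $(\U y)\, Q(y)$.
	\item It commutes with ``and'', ``or'' and ``not''.
	\item It can be inserted or deleted in front of a statement not involving $y$.
\end{enumerate}
Applying the first two rules repeatedly, we see that they hold for any string $(\U_1 y_1) \cdots (\U_n y_n)$ of such quantifiers.

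\section{Fully transitive groups}\label{sec:ft}

\subsection{Full transitivity and linear orders}

In this section, $X$ is merely a set with a partition $X = \bigsqcup_{i \in I} X_i$ into nonempty \emph{classes}.

\begin{definition}
	A map from a subset of $X$ to $X$ is \emph{admissible} if it is injective and sends each point into its own class. A subgroup $G$ of $\Sym(X)$ is \emph{fully transitive} if its elements are admissible and every admissible map with finite domain extends to an element of $G$. A topological space is \emph{fully transitive} if its homeomorphism group is so for the partition into similarity classes.
\end{definition}

We fix a fully transitive group $G$ until the end of the section. Let
\begin{equation*}
	L = \prod_{i \in I} \LO(X_i),
\end{equation*}
where $\LO(X_i) \subseteq 2^{X_i \times X_i}$ is the compact space of linear orders on $X_i$. Choose a linear order on $I$. By placing the classes one after the other in that order, we view each $\ell \in L$ as a linear order $<_\ell$ on the whole of $X$. A basic neighbourhood of $\ell$ consists of the elements of $L$ that agree with $\ell$ on a given finite set.

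The group $G$ acts on $L$ by the rule $gx <_{g\ell} gy \Leftrightarrow x <_\ell y$. This action is continuous, since the restriction of $g\ell$ to a finite set $F$ depends only on the restrictions of $g^{-1}$ to $F$ and of $\ell$ to $g^{-1}F$.

\subsection{The filter of a linear order}

Choose a nonprincipal ultrafilter on each infinite class and an enumeration of each finite class. For $\ell \in L$ and $x \in X_i$, define an ultrafilter $\U_{\ell, x}$ on $X_i$ as follows.
\begin{itemize}
	\item If $X_i$ is infinite, $\U_{\ell, x}$ is the chosen ultrafilter.
	\item If $X_i$ is finite and $x$ is its $k$-th point for $<_\ell$, then $\U_{\ell, x}$ is the principal ultrafilter at the $k$-th point of the chosen enumeration.
\end{itemize}
In both cases, $\U_{\ell, x}$ is a locally constant function of $\ell$, and $\U_{h\ell, hx} = \U_{\ell, x}$ for all $h \in G$. For two tuples $\bar{x}, \bar{y} \in X^n$, put
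\begin{equation*}
	[\bar{y} \mapsto \bar{x}] = \{g \in G \mid g y_1 = x_1, \dots, g y_n = x_n\}.
\end{equation*}

\begin{definition}
	A subset $B$ of $G$ is \emph{$\ell$-large} if there is a finite subset $F = \{x_1 <_\ell \dots <_\ell x_n\}$ of $X$, called a \emph{witness}, such that
	\begin{equation}\label{eq:large}
		(\U_{\ell, x_1}\, y_1) \cdots (\U_{\ell, x_n}\, y_n) \quad [\bar{y} \mapsto \bar{x}] \subseteq B. \tag{$*$}
	\end{equation}
\end{definition}

\begin{lemma}\label{lem:large}
	Let $\ell \in L$, $B \subseteq G$ and $h \in G$.
	\begin{enumerate}
		\item\label{it:filter} The $\ell$-large sets form a proper filter on $G$.
		\item\label{it:equiv} $B$ is $\ell$-large if and only if $hB$ is $h\ell$-large.
		\item\label{it:open} If $B$ is $\ell$-large, then it is $m$-large for all $m$ in a neighbourhood of $\ell$.
		\item\label{it:decide} If $\Fixa(F) B = B$ for some finite $F$, then $B$ or $G \setminus B$ is $\ell$-large.
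	\end{enumerate}
\end{lemma}

\begin{proof}
	\eqref{it:filter} Clearly $G$ is large, and so is any superset of a large set. Adding a point to $F$ inserts a quantifier in \eqref{eq:large} and shrinks the set $[\bar{y} \mapsto \bar{x}]$, so any finite superset of a witness is a witness. Two large sets thus have a common witness, which is then a witness for their intersection.

	It remains to see that $\emptyset$ is not large. For $j < k$ we have
	\begin{equation*}
		(\U_{\ell, x_j}\, y_j)\, (\U_{\ell, x_k}\, y_k) \quad y_j \neq y_k,
	\end{equation*}
	because these two ultrafilters live on different classes, or are nonprincipal, or are principal at different points. Hence, under the quantifiers of \eqref{eq:large}, the $y_j$ are pairwise distinct. The map $y_j \mapsto x_j$ is then admissible, and $[\bar{y} \mapsto \bar{x}] \neq \emptyset$ by full transitivity.

	\eqref{it:equiv} Replacing $(\ell, F)$ by $(h\ell, hF)$ leaves the string of quantifiers unchanged, and $[\bar{y} \mapsto h\bar{x}] = h [\bar{y} \mapsto \bar{x}]$.

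	\eqref{it:open} The order of $F$ and the finitely many ultrafilters in \eqref{eq:large} are locally constant in $\ell$.

	\eqref{it:decide} Write $F = \{x_1 <_\ell \dots <_\ell x_n\}$. If $g, g' \in [\bar{y} \mapsto \bar{x}]$, then $g' g^{-1} \in \Fixa(F)$. So, for every $\bar{y}$, the set $[\bar{y} \mapsto \bar{x}]$ lies in $B$ or in $G \setminus B$, and the quantifiers commute with ``or''.
\end{proof}

\subsection{Dynamical properties}

\begin{theorem}\label{th:umf}
	The flow $L$ is minimal and admits a continuous equivariant map $\phi$ to every flow $K$ of $G$. In particular, it is the universal minimal flow of $G$.
\end{theorem}

\begin{proof}
	Let $\ell, m \in L$ and let $F \subseteq X$ be finite. The increasing bijection $(F, <_\ell) \rightarrow (F, <_m)$ is admissible, since both orders list the blocks $F \cap X_i$ in the same succession. If $g \in G$ extends it, then $g\ell$ agrees with $m$ on $F$. Thus $L$ is minimal.

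	Now fix $z \in K$ and put
	\begin{equation*}
		\Phi(\ell) = \bigcap_{B \text{ is $\ell$-large}} \overline{Bz}.
	\end{equation*}
	This set is nonempty by Lemma~\ref{lem:large}\eqref{it:filter} and compactness, and $\Phi(h\ell) = h\Phi(\ell)$ by Lemma~\ref{lem:large}\eqref{it:equiv}.

	Let $p \in \Phi(\ell)$ and let $C$ be a closed neighbourhood of $p$. As the action is continuous at $(1, p)$, there are a finite set $F$ and an open set $O \ni p$ with $\Fixa(F) O \subseteq C$. The set
	\begin{equation*}
		B = \{g \in G \mid gz \in \Fixa(F) O\}
	\end{equation*}
	satisfies $\Fixa(F) B = B$. Its complement is not $\ell$-large, because $(G \setminus B) z$ misses the neighbourhood $O$ of $p$. By Lemma~\ref{lem:large}\eqref{it:decide} and \eqref{it:open}, the set $B$ is therefore $m$-large for all $m$ in a neighbourhood of $\ell$. For these $m$, we get
	\begin{equation*}
		\Phi(m) \subseteq \overline{Bz} \subseteq C.
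	\end{equation*}
	Since $K$ is compact, the closed neighbourhoods of $p$ form a basis at $p$ and intersect in $\{p\}$. Taking $m = \ell$, we see that $\Phi(\ell)$ is a singleton $\{\phi(\ell)\}$. The same inclusion then says that $\phi$ is continuous at $\ell$.

	Lastly, $\phi(L)$ is closed and invariant, so $\phi$ is onto if $K$ is minimal.
\end{proof}

\begin{theorem}\label{th:amen}
	The group $G$ is amenable and Roelcke-precompact.
\end{theorem}

\begin{proof}
	For amenability we use the uniform random order (cf.~\cite{GW_2002}). For $F$ finite, let $L_F$ be the finite set of restrictions to $F$ of elements of $L$. If $x \in X_i \setminus F$, every fibre of $L_{F \cup \{x\}} \rightarrow L_F$ has $|F \cap X_i| + 1$ points. The uniform probability measures on the $L_F$ are thus compatible and define a Radon probability measure $\mu$ on $L = \varprojlim L_F$. It is invariant, as each $g \in G$ maps $L_F$ bijectively onto $L_{gF}$. If $K$ is an affine flow and $\phi\colon L \rightarrow K$ is given by Theorem~\ref{th:umf}, then the barycentre $\int_L \phi \, d\mu \in K$ is fixed by $G$.

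	For Roelcke-precompactness we use the usual count of double cosets, as in \cite[\S~2.4]{Gheysens_omega}. Let $U = \Fixa(F)$ with $F$ finite. Suppose that the graphs of $g, h \in G$ have the same intersection with $F \times F$. Then the identity of $F$ and the map $hx \mapsto gx$ ($x \in F$) combine into an admissible bijection $F \cup hF \rightarrow F \cup gF$. If $u \in G$ extends it, then $u \in U$ and $g^{-1} u h \in U$, so $g \in UhU$. Hence there are at most $2^{|F|^2}$ double cosets of $U$.
\end{proof}

\subsection{Closed normal subgroups}

This subsection is not needed for the main theorem. We include it to cover the structural part of \cite[\S~3]{Gheysens_scatt} as well.

We first recall the closed normal subgroups $M$ of a symmetric group $\Sym(Y)$. For finite $Y$, they are the trivial group, $\Alt(Y)$, $\Sym(Y)$ and, if $|Y| = 4$, the Klein group, whose quotient is $\Sym(3)$. For infinite $Y$, the only nontrivial one is $\Sym(Y)$. Indeed, if $n \in M$ moves $x$, its commutator with a transposition $(x\ w)$, where $w \notin \{x, nx\}$, is a nontrivial even permutation of finite support. As $\Alt(k)$ is simple for $k \geq 5$, the group $M$ contains all even permutations of finite support, and these are dense. It follows from this list that \emph{$\Sym(Y)/M$ has trivial centre, unless $Y$ is finite and $M = \Alt(Y)$}.

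Let $P = \prod_{i} \Sym(X_i)$, let $J \subseteq I$ index the finite classes and let $\sgn\colon P \rightarrow \{\pm 1\}^J$ record the signs on these classes.

\begin{proposition}\label{prop:normal}
	The closed normal subgroups of $G$ are exactly the groups
	\begin{equation*}
		G \cap \prod_{i \in I} N_i \cap \sgn^{-1}(C),
	\end{equation*}
	where each $N_i$ is a closed normal subgroup of $\Sym(X_i)$ and $C$ is a closed subgroup of $\{\pm 1\}^J$. If all classes are infinite, they are thus the groups $\Fixa(A)$ for $A$ a union of classes, and the derived subgroup of $G$ is dense.
\end{proposition}

\begin{proof}
	The displayed groups are closed and normal. Conversely, let $N$ be closed and normal in $G$, with closure $\overline{N}$ in $P$. Then $N = G \cap \overline{N}$, and $\overline{N}$ is normal in $P$ because $G$ is dense in $P$ by full transitivity. Put $M_i = \overline{N} \cap \Sym(X_i)$. Being closed, $\overline{N}$ contains $\prod_i M_i$.

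	Let $N_i = \Sym(X_i)$ if $i \in J$ and $M_i = \Alt(X_i)$, and let $N_i = M_i$ otherwise. The commutator of $n \in \overline{N}$ with any element of $\Sym(X_i)$ lies in $M_i$. So the $i$-th coordinate of $n$ is central modulo $M_i$, and hence belongs to $N_i$. Thus $\overline{N}$ is a subgroup of $\prod_i N_i$ containing the kernel of $\sgn$ on that product. It therefore equals $\prod_i N_i \cap \sgn^{-1}(C)$ with $C = \sgn(\overline{N})$. Since $\overline{N}$ contains $\prod_{i \notin J} N_i$, the group $C$ is also the image of the compact group $\overline{N} \cap \prod_{i \in J} \Sym(X_i)$, so it is closed.

	If all classes are infinite, then $J$ is empty and each $N_i$ is trivial or full, which gives the groups $\Fixa(A)$. For the closure of the derived subgroup, $A$ must be empty, as $G$ induces a nonabelian group on each class.
\end{proof}

\begin{remark}
	The list given in \cite[Remark~19]{Gheysens_scatt} in the presence of finite classes overlooks the relations between signs that $C$ allows. For example, take the one-point compactifications of a countably infinite and of an uncountable discrete space, and let $X$ be the disjoint sum of two copies of each. The limit points form two classes of size two. The homeomorphisms with the same sign on both form a closed subgroup of index two, which is missing from that list.
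\end{remark}

\section{Examples of fully transitive spaces}\label{sec:examples}

\subsection{Zero-dimensional spaces}

A space is \emph{zero-dimensional} if it has a basis of clopen sets. For such spaces we keep the swapping argument of \cite[Th.~20]{Gheysens_scatt}.

\begin{proposition}\label{prop:zerodim}
	A zero-dimensional space $X$ which is Hausdorff or scattered is fully transitive.
\end{proposition}

\begin{proof}
	Under either hypothesis, any two distinct points are separated by an open set containing just one of them, hence by a clopen set.

	Let $x \neq y$ be similar points outside a finite set $F$, and let $h\colon V \rightarrow W$ be a homeomorphism between neighbourhoods of $x$ and $y$ with $h(x) = y$. Choose disjoint clopen subsets $A, B$ of $X$ that miss $F$, with $x \in A \subseteq V$ and $y \in B \subseteq W$. The set $A \cap h^{-1}(B)$ is clopen in $A$ and its image $h(A) \cap B$ is clopen in $B$, so both are clopen in $X$. Exchanging them by $h$ and $h^{-1}$, and fixing all other points, we get a homeomorphism that sends $x$ to $y$ and fixes $F$.

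	Now let $x_j \mapsto y_j$ ($1 \leq j \leq n$) be an admissible map. By induction, some homeomorphism $g$ sends $x_j$ to $y_j$ for all $j < n$. If $g x_n \neq y_n$, compose $g$ with the above exchange for $x = g x_n$, $y = y_n$ and $F = \{y_1, \dots, y_{n-1}\}$.
\end{proof}

\subsection{Locally compact and metrisable spaces}

The next fact is classical. It is deduced in \cite{Gheysens_scatt} from van Dantzig's theorem and from Telg\'arsky's scattered compactifications \cite{Telgarsky_1968}. We prove it directly; the last step is the standard proof of the countable sum theorem in dimension zero.

\begin{proposition}\label{prop:lcmetr}
	A scattered space $X$ which is locally compact or metrisable is zero-dimensional.
\end{proposition}

\begin{proof}
	Assume first that $X$ is locally compact. Call a point \emph{bad} if it has no basis of clopen neighbourhoods. If there are bad points, let $x$ be isolated among them. Any neighbourhood of $x$ contains a compact neighbourhood $V$ of $x$ with no other bad point. The boundary of $V$ is covered by finitely many clopen sets missing $x$, and removing them from $V$ leaves a clopen neighbourhood of $x$. So $x$ is not bad, a contradiction.

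	Assume now that $X$ has a compatible metric $d$. By removing isolated points one at a time, transfinitely, we well-order $X$ so that each $x$ is isolated in $\{y \mid y \succeq x\}$. The sets
	\begin{equation*}
		D_n = \{x \mid d(x, y) \geq 1/n \text{ for all } y \succ x\} \qquad (n \geq 1)
	\end{equation*}
	then cover $X$. Distinct points of $D_n$ are at distance at least $1/n$, so every subset of $D_n$ is closed in $X$. Given a point $x$ in an open set $O$, put $A_1 = \{x\}$ and $B_1 = X \setminus O$. Inductively, use normality to choose disjoint closed neighbourhoods $A_{n+1}$ and $B_{n+1}$ of the disjoint closed sets $A_n$ and $B_n \cup (D_n \setminus A_n)$. The sets $\bigcup_n A_n$ and $\bigcup_n B_n$ are open and partition $X$. The first one is thus a clopen neighbourhood of $x$ inside $O$.
\end{proof}

Combining Propositions~\ref{prop:zerodim} and~\ref{prop:lcmetr} with Theorems~\ref{th:umf} and~\ref{th:amen}, we obtain Gheysens's theorem in full.

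\begin{corollary}
	Let $X$ be a fully transitive scattered space, with similarity classes $X_i$. For the topology of pointwise convergence, the group $\Homeo(X)$ is amenable and Roelcke-precompact, and its universal minimal flow is
	\begin{equation*}
		\prod_i \LO(X_i).
	\end{equation*}
	This holds in particular for every scattered space that is zero-dimensional, locally compact or metrisable. \qed
\end{corollary}

\end{document}
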